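\documentclass[12pt, a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lin}{lin}

\title{Asymptotics for the face numbers of convex polytopes with given numbers of vertices and facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be a convex $d$-polytope with $f$-vector $(f_0,\ldots,f_{d-1})$, and let the nonzero entries of a slack matrix of $P$ lie between $1$ and $\Delta$. We prove that
$f_k\leq (f_0^{\,k+1}f_{d-1}^{\,d-k})^{1/3}$ up to a factor polylogarithmic in $f_0f_{d-1}\Delta$. Hence a polytope with $N$ vertices, $N$ facets and rational coordinates of $N^{o(1)}$ bits has at most $N^{(d+1)/3+o(1)}$ faces, whereas the Upper Bound Theorem gives $N^{\lfloor d/2\rfloor}$. The new exponent is exact when $3$ divides $d+1$, and is within $2/3$ of the truth in every dimension.
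\end{abstract}

\section{Introduction}

The Delaunay tessellation of a finite subset of a sphere is the boundary complex of its convex hull. Questions about the complexity of Voronoi tessellations are therefore questions about face numbers of polytopes. N.~Dolbilin and M.~Tanemura \cite{dta} asked how many facets a tile can have on average, and looked for examples among subsets of the Clifford torus. A.~Magazinov \cite{mag} proved that the convex hull of a Poisson process with about $N$ points on this torus has, in expectation, on the order of $N\ln N$ facets. He then obtained the rest of the $f$-vector from $f_0$ and $f_3$ by the Dehn--Sommerville equations.

This last step works because the polytope is simplicial. A simplicial or simple $d$-polytope always has $O(f_0+f_{d-1})$ faces. Symmetric sets and subsets of lattices give polytopes which are neither simplicial nor simple, and for them the corresponding question is a well-known open problem.

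\begin{quote}
How many faces can a $d$-polytope with $N$ vertices and $N$ facets have?
\end{quote}

According to J.~Erickson \cite{eri}, it was first posed, for $d=4$, by Kalai, Perles and Stanley. D.~Avis, D.~Bremner and R.~Seidel \cite{abs} studied it in higher dimensions, since polytopes with many more faces than vertices and facets are hard inputs for convex hull algorithms. For $d=4$ a theorem of H.~Edelsbrunner and M.~Sharir \cite{esh} gives the bound $O(N^{4/3})$; see \cite{ekz, zie} for this case.

In general, P.~McMullen's Upper Bound Theorem \cite{mcm} gives $O(N^{\lfloor d/2\rfloor})$. We are not aware of a published bound with a smaller exponent for any $d\geq 6$. On the other side, a join of polygons has $\Omega(N^{\lfloor (d+1)/3\rfloor})$ faces. This example is usually attributed to Seidel. Thus the known exponents grow as $d/2$ and $d/3$.

In this paper we show that $d/3$ is the right answer for polytopes whose slack ratio, defined below, is at most $2^{N^{o(1)}}$. This includes all rational polytopes whose coordinates have $N^{o(1)}$ bits. The result follows from a new inequality between $f_k$, $f_0$ and $f_{d-1}$. We do not settle the problem without the restriction on the slack ratio.

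The idea is as follows. A face is spanned by $a$ vertices and cut out by $b$ facets, where $a+b=d+1$. Suppose that the simplices spanned by these vertices are pierced, for many faces, by one flat of complementary dimension. Then each of these faces is determined by any one of three disjoint groups of its $d+1$ defining elements, which gives the exponent $1/3$. If there is no such flat, then two disjoint groups of vertices have almost the same weighted sum, as seen from a sample of the facets. The position of this sum confines both groups, and also the facets, to small sets. This reduces the count to smaller problems of the same kind.

Several ingredients are borrowed. Lemma \ref{l:flat} adapts Seidel's proof of the asymptotic Upper Bound Theorem \cite{sei}. Piercing many simplices at once is the theme of I.~B\'ar\'any's selection lemma \cite{bar}. Lemma \ref{l:deg} combines Macbeath regions (see \cite{bla}) with sampling as in J.~Matou\v{s}ek's shallow cuttings \cite{mat}. The induction on dimension resembles the factorisation of Brascamp--Lieb inequalities along critical subspaces \cite{bcct}. Lemmas \ref{l:matrix} and \ref{l:cone} are relatives of results of S.~Rump \cite{rum} and of C.~Vernicos and C.~Walsh \cite{vwa}, respectively.

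\section{Notation and main results}

Let $P\subset\mathbb E^d$ be a convex $d$-polytope, $d\geq 2$, and let $f_k$ be the number of its $k$-faces. Represent each vertex $x$ by a positive multiple $v$ of the vector $(1,x)\in\mathbb R^{d+1}$. Represent each facet by a nonzero linear functional $h$ which is nonnegative on these vectors and vanishes at the vertices of the facet. The numbers $h(v)$ form a \emph{slack matrix} of $P$.

Say that $P$ has \emph{slack ratio at most $\Delta$} if the representatives can be chosen so that every nonzero $h(v)$ lies in $[1,\Delta]$. This property is invariant under projective transformations and polarity.

\begin{theorem}\label{t1}
For every $d$ there is a constant $C$ such that every $d$-polytope with slack ratio at most $\Delta$ satisfies
$$f_k\leq \left(f_0^{\,k+1}f_{d-1}^{\,d-k}\right)^{1/3}\bigl(\log_2(f_0f_{d-1}\Delta)\bigr)^C\qquad\text{for } 0\leq k\leq d-1.$$
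\end{theorem}

\begin{theorem}\label{t2}
For every $d$ there is a constant $C$ with the following property. Let $P$ be a $d$-polytope with at most $N$ vertices and at most $N$ facets. Suppose the coordinates of its vertices are fractions whose numerators and denominators are at most $2^\ell$ in absolute value, $\ell\geq 2$. Then $P$ has at most $\ell^C N^{(d+1)/3}$ faces.
\end{theorem}

Fix a function $\Delta(N)$ with $N^2\leq\Delta(N)\leq 2^{N^{o(1)}}$. Denote by $M_{d,k}(N)$ the largest value of $f_k$ among $d$-polytopes with at most $N$ vertices, at most $N$ facets and slack ratio at most $\Delta(N)$.

\begin{theorem}\label{t3}
For $0\leq k\leq d-1$, as $N\to\infty$,
$$\Omega\left(N^{\min(k+1,\;d-k,\;\lfloor (d+1)/3\rfloor)}\right)\leq M_{d,k}(N)\leq N^{\min(k+1,\;d-k,\;(d+1)/3)+o(1)}.$$
In particular, if $3$ divides $d+1$, the exponent of $M_{d,k}(N)$ is determined for every $k$.
\end{theorem}

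\begin{corollary}\label{c1}
Let $n$ points of $\{1,\ldots,M\}^d$ affinely span $\mathbb E^d$. If their Voronoi tessellation has $m$ vertices and unbounded edges in total, then it has at most $C(\ln M)^C(n+m)^{(d+2)/3}$ faces, where $C$ depends only on $d$.
\end{corollary}

\begin{remark}
For $k=d-1$, Theorem \ref{t1} reads $f_{d-1}\leq f_0^{d/2}$ up to the logarithmic factor. So it extends the asymptotic Upper Bound Theorem in even dimensions, and it is also sharp for cyclic polytopes of even dimension. The exponent $(d+1)/3$ is smaller than $\lfloor d/2\rfloor$ for all $d\geq 6$. For $d=4$ it is weaker than the exponent $4/3$ of \cite{esh}.
\end{remark}

\begin{remark}
Some combinatorial types have no rational realisation, and some need exponentially many bits \cite{rge}. Theorem \ref{t2} gives no information on these. It does show that rational polytopes exceeding the exponent $(d+1)/3$ by a fixed amount would need coordinates of $N^{\Omega(1)}$ bits.
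\end{remark}

\section{A weighted expression for the number of faces}

From now on $\rho$ is a positive integer, implicit constants depend only on $\rho$ unless stated otherwise, and $[a]=\{1,\ldots,a\}$.

A \emph{configuration} of dimension $\rho$ and size $L\geq 2$ consists of a $\rho$-dimensional real vector space $X$ and sets $V\subset X$, $H\subset X^*$ such that $|V|,|H|\leq 2^L$ and
$$h(v)\in\{0\}\cup[1,2^L]\qquad\text{for all } v\in V,\ h\in H.$$

Let $a+b=\rho$. A \emph{frame} of type $(a,b)$ is a tuple
$$\tau=(v_1,\ldots,v_a;h_1,\ldots,h_b)\in V^a\times H^b$$
in which the $v_i$ are linearly independent, the $h_j$ are linearly independent, and $h_j(v_i)=0$ for all $i,j$. It determines the subspace
$$F(\tau)=\lin(v_1,\ldots,v_a)=\ker h_1\cap\ldots\cap\ker h_b.$$

Choose \emph{weights}, that is, measures $\mu_1,\ldots,\mu_a$ on $V$ and $\nu_1,\ldots,\nu_b$ on $H$, each of total mass at most $1$. The weight of a frame is $w(\tau)=\prod_i\mu_i(v_i)\prod_j\nu_j(h_j)$, and the weight of a part of a frame is the corresponding partial product. For a set $T$ of frames of type $(a,b)$ put
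$$S(T)=\sum_F\Biggl(\;\sum_{\tau\in T,\ F(\tau)=F}w(\tau)\Biggr)^{1/3}.$$

All main results follow from the next statement, which is proved in Section \ref{s:proofs}.

\begin{proposition}\label{p:main}
For every $\rho$ there is $C_\rho$ such that $S(T)\leq L^{C_\rho}$ for every configuration of dimension $\rho$ and size $L$, every type, all weights and every set $T$ of frames.
\end{proposition}

The function $S$ is monotone and subadditive: $S(T\cup T')\leq S(T)+S(T')$. For a fixed configuration and type, let $K$ be the maximum over all weights of the value of $S$ on the set of all frames. Restricting the weights to subsets and normalising them gives
\begin{equation}\label{e:box}
S(T)\leq K\Bigl(\prod_i\mu_i(A_i)\prod_j\nu_j(B_j)\Bigr)^{1/3}\quad\text{if}\quad T\subset\prod_iA_i\times\prod_jB_j.
\end{equation}

We begin with two cases in which $S(T)$ can be estimated directly.

\begin{lemma}\label{l:flat}
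Let $g_1,\ldots,g_a\in X^*$ and $c\in\mathbb R^a$. Suppose that for every frame of $T$ the matrix $(g_l(v_i))_{l,i}$ is invertible, and the solution $z$ of the system
$$\sum_i g_l(v_i)z_i=c_l,\qquad l\in[a],$$
has positive coordinates. Then $S(T)\leq 2^b$.
\end{lemma}

\begin{proof}
Consider the $b$-dimensional affine space and the polyhedron
$$\Lambda=\{x\in X: g_l(x)=c_l\text{ for all }l\},\qquad Q=\{x\in\Lambda: h(x)\geq 0\text{ for all }h\in H\}.$$
For a frame of $T$ the subspace $F$ meets $\Lambda$ in the single point $x_F=\sum_i z_iv_i\in Q$. Since all $z_i$ are positive, a functional of $H$ vanishes at $x_F$ exactly when it vanishes on $F$. Hence $x_F$ determines $F$.

The functions $h_1,\ldots,h_b$ are affine coordinates on $\Lambda$ with origin $x_F$. Fix a generic affine function $\psi$ on $\Lambda$, so that for every frame of $T$ all coefficients in
$$\psi(x)-\psi(x_F)=\sum_j\gamma_jh_j(x)$$
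are nonzero. Split $T$ into at most $2^b$ classes according to the sets $J_\pm=\{j:\pm\gamma_j>0\}$, and consider one class.

The point $x_F$ is the unique minimum point of $\psi$ on the face of $Q$ where $h_j=0$ for all $j\in J_-$. It is also the unique maximum point of $\psi$ on the face where $h_j=0$ for all $j\in J_+$. So within the class each of the three tuples
$$(v_i)_{i\in[a]},\qquad (h_j)_{j\in J_+},\qquad (h_j)_{j\in J_-}$$
determines $F$. Let $w_0(F)$, $w_+(F)$, $w_-(F)$ be the total weights of the tuples of these three kinds which occur with $F$. Each of the three functions has sum at most $1$ over $F$. By H\"older's inequality the value of $S$ on the class is at most
$$\sum_F\bigl(w_0(F)\,w_+(F)\,w_-(F)\bigr)^{1/3}\leq 1.\qedhere$$
\end{proof}

Call a frame \emph{regular} if each of its $\rho$ members has weight at least $4^{-L}$.

\begin{lemma}\label{l:split}
Assume Proposition \ref{p:main} in dimensions smaller than $\rho$. Let $W\neq X$ be a subspace and let $I_0\subset[a]$ be nonempty. Suppose every frame of $T$ is regular and satisfies
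$$F(\tau)\cap W=\lin(v_i: i\in I_0).$$
Then $S(T)\leq L^{O(1)}$.
\end{lemma}

\begin{proof}
For a frame of $T$ put $E=F(\tau)\cap W$. The restrictions of $h_1,\ldots,h_b$ to $W$ span $(W/E)^*$, so those with indices in some set $J_0$ form a basis of it. At the cost of a factor $2^b$, assume that $J_0$ is the same for all frames. Put $k=|J_0|=\dim W-|I_0|$.

Let $p(E)$ be the total weight of the tuples $(v_i)_{i\in I_0}$ which are bases of $E$. Let $q(E)$ be the total weight of the tuples $(h_j)_{j\in J_0}$ whose restrictions to $W$ form a basis of $(W/E)^*$. Apply the proposition to the configuration $(W,\,V\cap W,\,H|_W)$. It gives
$$\sum_E\bigl(p(E)q(E)\bigr)^{1/3}\leq L^{O(1)}.$$
So it is enough to show that the frames with a given $E$ contribute at most $L^{O(1)}(p(E)q(E))^{1/3}$.

Fix $E$. For $j\in J_0$ consider the functionals of $H$ which vanish on $E$ and have $\nu_j$-weight at least $4^{-L}$. Divide them into \emph{pieces} by repeating the following step. Choose a subspace $U\subset(W/E)^*$ maximising $(2k)^{-\dim U}$ times the weight of the remaining functionals whose restrictions lie in $U$, and let these functionals form a piece. A piece takes at least the fraction $(2k)^{-k}$ of the remaining weight, so there are $O(L)$ pieces. Every proper subspace of $U$ carries at most the fraction $1/(2k)$ of the weight of the piece.

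Choose a piece $B_j$, with subspace $U_j$, for every $j\in J_0$. Suppose that $\prod_j B_j$ contains a basis of $(W/E)^*$. Then the determinant is a nonzero multilinear form on $\prod_j U_j$. Substitute its arguments one by one. At each step the arguments that make the remaining form vanish identically lie in a proper subspace. Hence at least half of the weight of $\prod_j B_j$ is carried by bases, and
$$\prod_{j\in J_0}\nu_j(B_j)\leq 2q(E).$$

Now take the frames of $T$ with the given $E$ and with $h_j\in B_j$ for $j\in J_0$. Deleting the vectors $v_i$, $i\in I_0$, turns them into frames of the configuration in $X/E$ formed by the image of $V$ and by the functionals of $H$ that vanish on $E$. In this configuration use the normalised restriction of $\nu_j$ to $B_j$ for $j\in J_0$, and the induced weights for the other members. The total weight of our frames with subspace $F$ is at most $p(E)\prod_j\nu_j(B_j)$ times the total weight of the new frames with subspace $F/E$.

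Since $\dim X/E<\rho$, our frames contribute at most $L^{O(1)}(2p(E)q(E))^{1/3}$. There are $O(L^k)$ choices of the pieces, and the lemma follows.
\end{proof}

\section{Estimates for almost dependent frames}

We need two elementary statements, which are proved in the Appendix. The first one separates the frames covered by Lemma \ref{l:flat} from those whose vectors are almost dependent.

\begin{lemma}\label{l:matrix}
Let $1\leq k\leq\rho$ and $L\geq 2$. There are lists $\mathcal B$ and $\mathcal C$, each consisting of $O(L^k)$ vectors in $\mathbb R^k$ with coordinates in $\{0\}\cup[1,2^{O(L)}]$, with the following property. Every matrix $M$ with $k$ nonzero columns and entries in $\{0\}\cup[1,2^L]$ satisfies at least one of the conditions below.
\begin{enumerate}
\item[\rm 1.] There are $\beta\in\mathcal B$ and a partition of its support into nonempty sets $I_+$, $I_-$ such that for every row $g$
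$$\frac12\sum_{i\in I_+}\beta_iM_{gi}\leq\sum_{i\in I_-}\beta_iM_{gi}\leq 2\sum_{i\in I_+}\beta_iM_{gi}.$$
\item[\rm 2.] Some $k$ rows form an invertible matrix $M'$, and for some $c\in\mathcal C$ the solution of $M'z=c$ has positive coordinates.
\end{enumerate}
\end{lemma}

Let $Y$ be a vector space of dimension $s$, $1\leq s\leq\rho$, and let a finite set $R$ span $Y^*$. For points $y,y'$ at which all functionals of $R$ are positive, and for $u\in Y$, put
$$\dist(y,y')=\max_{g\in R}\left|\ln\frac{g(y)}{g(y')}\right|,\qquad \|u\|_y=\max_{g\in R}\frac{|g(u)|}{g(y)}.$$
These are the Thompson metric of the cone defined by $R$ and its local norms.

\begin{lemma}\label{l:cone}
Let $0<\delta<1$ and $D\geq 2$. Let $\mathcal N\subset Y$ be a finite set with pairwise distances at least $\delta$, such that $1\leq g(y)\leq D$ for all $g\in R$, $y\in\mathcal N$. Then
$$|\mathcal N|=O\bigl(|R|^{\lfloor (s-1)/2\rfloor}(\ln D)^s\bigr),$$
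and every ball of radius $2$ contains $O(1)$ points of $\mathcal N$. The constants depend only on $s$ and $\delta$.
\end{lemma}

Let $H'\subset H$, let $\nu$ be a measure on $H$ of mass at most $1$, and let $r\geq 2$. Call $R\subset H'$ an \emph{$r$-net} of $H'$ for $\nu$ if
$$\nu\{h\in H': h(y)<0\}\leq 1/r$$
for every $y\in X$ at which all functionals of $R$ are nonnegative. The sets $\{h:h(y)<0\}$ form a family of VC-dimension at most $\rho$. So by the $\varepsilon$-net theorem \cite{hwe} there is an $r$-net with $O(r\ln r)$ elements.

The next lemma is the central estimate. As before, $K$ is the constant in (\ref{e:box}).

\begin{lemma}\label{l:deg}
Let $W\subset W'$ be subspaces of $X$, and let $J\subset[b]$ be a nonempty set with
$$\dim W'/W\leq 2|J|.$$
For $j\in J$ let $H_j\subset H$ consist of functionals which vanish on $W$ but not on the whole of $W'$. Let $R_j$ be an $r$-net of $H_j$ for $\nu_j$ with $O(r\ln r)$ elements, and suppose that $R=\bigcup_{j\in J}R_j$ spans $(W'/W)^*$. Let $I_+,I_-\subset[a]$ be disjoint and nonempty, and let $\beta_i\in[1,2^{O(L)}]$ for $i\in I_+\cup I_-$.

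Suppose that for every frame of $T$ we have $h_j\in H_j$ for $j\in J$, we have $v_i\in W'$ for $i\in I_+\cup I_-$, and the vectors $x_\pm=\sum_{i\in I_\pm}\beta_iv_i$ satisfy
$$0<\tfrac12 g(x_+)\leq g(x_-)\leq 2g(x_+)\qquad\text{for all }g\in R.$$
Then
$$S(T)=O\left(K\left(\frac{L^\rho\ln^\rho r}{r}\right)^{1/3}\right).$$
\end{lemma}

\begin{proof}
We work in $Y=W'/W$, of dimension $s$. Choose $\delta\in(0,1)$, depending only on $\rho$, with $\exp\delta<1+\frac{1}{2\rho}$. Let $\mathcal N$ be a maximal set of points $x_+$ of frames of $T$ with pairwise distances at least $\delta$. The values $g(x_+)$ lie in $[1,2^{O(L)}]$, and $\lfloor(s-1)/2\rfloor\leq|J|-1$. So Lemma \ref{l:cone} gives
\begin{equation}\label{e:net}
|\mathcal N|=O\bigl((r\ln r)^{|J|-1}L^\rho\bigr).
\end{equation}
Assign to each frame a point $y\in\mathcal N$ with $\dist(x_+,y)<\delta$. Then
\begin{equation}\label{e:near}
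\|x_+-y\|_y<\frac1s,\qquad \frac13\leq\frac{g(x_\pm)}{g(y)}\leq 3\quad\text{for all }g\in R.
\end{equation}

First we confine the functionals. Choose a basis $e_1,\ldots,e_s$ in the unit ball of $\|\cdot\|_y$ with the largest determinant. By Cramer's rule the coordinates of any $u$ in this basis are at most $\|u\|_y$ in absolute value. Hence $x_+$ is an interior point of the convex hull of the $2s$ points $y\pm e_l$. All functionals of $R$ are nonnegative at these points.

For $j\in J$ the functional $h_j$ is nonzero on $Y$ and vanishes at $x_+$. So it belongs to
$$B_j(y)=\{h\in H_j: h\text{ is negative at one of the points }y\pm e_l\}.$$
Since $R_j$ is an $r$-net, $\nu_j(B_j(y))\leq 2s/r$.

Next we confine the vectors. For $i\in I_\pm$ we have $0\leq g(\beta_iv_i)\leq g(x_\pm)$, and so $\|\beta_iv_i\|_y\leq 3$. Partition the ball $\|u\|_y\leq 3$ into $O(1)$ parts of diameter at most $1/(6a)$ in this norm. The \emph{label} $t$ of a frame consists of $y$ and of the parts which contain the vectors $\beta_iv_i$, $i\in I_+\cup I_-$. There are $O(|\mathcal N|)$ labels, and we consider only those that occur. Let $A_i(t)$ be the set of $v\in V\cap W'$ for which $\beta_iv$ lies in the part prescribed by $t$, and put
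$$m_\pm(t)=\prod_{i\in I_\pm}\mu_i(A_i(t)).$$

Take any tuple $(u_i)\in\prod_{i\in I_+}A_i(t)$. The sum $u=\sum_i\beta_iu_i$ differs by at most $1/6$, in the norm $\|\cdot\|_y$, from the point $x_+$ of a frame with label $t$. By (\ref{e:near}), all ratios $g(u)/g(y)$ lie in $[\frac16,4]$, so $\dist(u,y)<2$. By Lemma \ref{l:cone} a given tuple $(u_i)$ can therefore belong to only $O(1)$ of these product sets. The same argument applies to $I_-$. Hence
$$\sum_tm_+(t)=O(1),\qquad\sum_tm_-(t)=O(1).$$

Now apply (\ref{e:box}) to the frames with each label, and then H\"older's inequality:
$$S(T)\leq K\left(\frac{2s}{r}\right)^{|J|/3}\sum_t\bigl(m_+(t)\,m_-(t)\bigr)^{1/3}=O\left(K\bigl(r^{-|J|}\,|\mathcal N|\bigr)^{1/3}\right).$$
Together with (\ref{e:net}) this proves the lemma.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:main}]
If $a=0$ or $b=0$, all frames have the same subspace and $S(T)\leq 1$. This covers $\rho=1$. Let $\rho$ be the smallest dimension in which the proposition fails. Then there is a sequence of configurations, with a fixed type $(a,b)$, such that
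\begin{equation}\label{e:bad}
\ln K/\ln L\to\infty.
\end{equation}
Since $K\leq 2^{\rho L}$, also $L\to\infty$. The definitions are symmetric under the exchange of $V$ and $H$, so we may assume $b\geq a\geq 1$. In each configuration take weights for which the maximum $K$ is attained.

All objects below depend on the member of the sequence, and estimates are asserted for all sufficiently late members. A set $T$ of frames is \emph{negligible} if $S(T)\leq KL^{-C}$ for every constant $C$. A union of $L^{O(1)}$ sets is negligible if the one with the largest value of $S$ is negligible. By (\ref{e:box}) the frames which are not regular contribute at most $\rho K2^{-L/3}$, so they form a negligible set.

\smallskip
\emph{Step 1. Removing concentration on subspaces.}
For a set of frames, let $U_i\subset X$ be the span of their $i$-th vectors and $U_j^*\subset X^*$ the span of their $j$-th functionals. Choose a subsequence, a constant $C_0$ and sets $T_0$ of regular frames with
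$$S(T_0)\geq KL^{-C_0},$$
so that $\sum_i\dim U_i+\sum_j\dim U_j^*$ is constant and as small as possible. This minimality has the following consequence, which persists on further subsequences.

\begin{itemize}
\item[$(*)$] Given $L^{O(1)}$ proper subspaces of $U_i$, the frames of $T_0$ for which $v_i$ lies in one of them form a negligible set. The same holds for $U_j^*$ and $h_j$.
\end{itemize}

Call $i\in[a]$ and $j\in[b]$ \emph{linked} if $U_j^*$ does not annihilate $U_i$. For $J\subset[b]$ put
$$\rk J=\dim\sum_{j\in J}U_j^*,$$
and let $W(J)\subset X$ be the common kernel of the spaces $U_j^*$, $j\in J$. Pass to a subsequence on which the links and the function $\rk$ are constant.

Let $H_j$ be the set of $h\in H\cap U_j^*$ which annihilate no $U_i$ with $i$ linked to $j$. By $(*)$, all frames of $T_0$ outside a negligible set have $h_j\in H_j$ for every $j$. It follows, again by $(*)$, that $H_j$ spans $U_j^*$.

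\smallskip
\emph{Step 2. Choosing the functionals to be sampled.}
Choose $J\subset[b]$ minimising $\rk J-2|J|$. The empty set gives the value $0$, and $[b]$ gives at most $\rho-2b\leq 0$. So $J$ can be taken nonempty. By the choice of $J$,
\begin{equation}\label{e:rank}
\dim W(J')/W(J)=\rk J-\rk J'\leq 2|J\setminus J'|\qquad\text{for all }J'\subset J.
\end{equation}
Put $W=W(J)$; this is a proper subspace of $X$. Let $I$ be the set of indices $i$ linked to some $j\in J$, and let $I_0=[a]\setminus I$. Thus $U_i\subset W$ for $i\in I_0$.

Put $r=L^{3(C_0+2\rho+1)}$. For $j\in J$ choose an $r$-net $R_j$ of $H_j$ for $\nu_j$ which has $O(r\ln r)$ elements and contains a basis of $U_j^*$. If $i$ is linked to $j$ and $g\in R_j$, then $U_i\cap\ker g$ is a proper subspace of $U_i$. So by $(*)$ there is a set $T_1\subset T_0$ with
$$S(T_1)\geq\tfrac12KL^{-C_0}$$
whose frames satisfy $h_j\in H_j$ for all $j$, and
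\begin{equation}\label{e:pos}
g(v_i)>0\qquad\text{whenever }j\in J,\ g\in R_j\text{ and }i\text{ is linked to }j.
\end{equation}

\smallskip
\emph{Step 3. Removing almost dependent frames.}
If $I$ is empty, put $T_2=T_1$. Otherwise consider, for each frame of $T_1$, the matrix $(g(v_i))$ with rows $g\in\bigcup_{j\in J}R_j$ and columns $i\in I$. By (\ref{e:pos}) its columns are nonzero, so Lemma \ref{l:matrix} applies.

Consider the frames satisfying condition 1 of that lemma with given $\beta$, $I_+$ and $I_-$. Let $J'$ be the set of $j\in J$ which are linked to no element of $I_+\cup I_-$. We check the hypotheses of Lemma \ref{l:deg} for the subspaces $W\subset W'=W(J')$ and the nonempty index set $J\setminus J'$.

The dimension condition is (\ref{e:rank}). For $i\in I_+\cup I_-$ we have $U_i\subset W'$. Each $j\in J\setminus J'$ is linked to one of these $i$, so no functional of $H_j$ vanishes on $W'$. For the same reason, (\ref{e:pos}) gives $g(x_+)+g(x_-)>0$ for $g\in R_j$, and then both values are positive by condition 1. Finally, the common kernel in $W'$ of the nets $R_j$, $j\in J\setminus J'$, is $W$.

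There are $O(L^a)$ choices of $\beta$, $I_+$, $I_-$. Hence all frames satisfying condition 1 contribute at most
$$O\left(KL^a\left(\frac{L^\rho\ln^\rho r}{r}\right)^{1/3}\right)\leq KL^{2\rho}r^{-1/3}=KL^{-C_0-1}.$$
Let $T_2$ be the set of the other frames of $T_1$. They satisfy condition 2. In either case
\begin{equation}\label{e:left}
S(T_2)\geq\tfrac14KL^{-C_0}.
\end{equation}

\smallskip
\emph{Step 4. The remaining frames.}
Suppose that $I_0$ is empty, so $I=[a]$. The $a$ rows and the vector $c$ in condition 2 can be chosen in $O((rL\ln r)^a)$ ways. For each choice Lemma \ref{l:flat} applies. So $S(T_2)$ is bounded by a fixed power of $L$.

Suppose that $I_0$ is nonempty. All functionals of the nets vanish on $W$. So by condition 2 the vectors $v_i$, $i\in I$, are linearly independent modulo $W$. Therefore $F(\tau)\cap W=\lin(v_i:i\in I_0)$ for every $\tau\in T_2$. By Lemma \ref{l:split}, $S(T_2)$ is again bounded by a fixed power of $L$.

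In both cases (\ref{e:left}) contradicts (\ref{e:bad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The representatives of the vertices and facets form a configuration of dimension $\rho=d+1$ and size $L=\log_2(f_0f_{d-1}\Delta)$. Take $a=k+1$, $b=d-k$, and let all weights be uniform probability measures. A $k$-face contains $a$ affinely independent vertices and lies in $b$ facets with linearly independent functionals. So it gives a frame of weight $f_0^{-a}f_{d-1}^{-b}$, and distinct faces give distinct subspaces. By Proposition \ref{p:main},
$$f_k\bigl(f_0^{-a}f_{d-1}^{-b}\bigr)^{1/3}\leq L^{C_\rho}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Multiply each vector $(1,x)$ by the product of the denominators of its coordinates. Represent each facet by the maximal minors of $d$ independent vectors of its vertices. The slacks are then nonnegative integers not exceeding $2^{O(\ell)}$. The numbers $f_0$ and $f_{d-1}$ are also at most $2^{O(\ell)}$. It remains to sum the bound of Theorem \ref{t1} over $k$.
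\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
A $k$-face is determined by $k+1$ vertices, and also by $d-k$ facets. Together with Theorem \ref{t1} this gives the upper bound.

The lower bound is the known example mentioned in the Introduction. Let $s=\lfloor(d+1)/3\rfloor$ and $n=\lfloor(N-2)/s\rfloor$. Take the join of $d+1-3s$ points and $s$ copies of the polygon with vertices $(t,t^2)$, $t=1,\ldots,n$. This is a $d$-polytope with at most $N$ vertices and at most $N$ facets. Its slack matrix is block diagonal. The slacks of the polygon are $(t-u)(t-u-1)$, $1\leq u<n$, and $(t-1)(n-t)$. So the slack ratio is at most $N^2$.

Put $j=\min(k+1,d-k,s)$. Choose a vertex or an edge in each of the first $j$ polygons, and a fixed face, possibly empty or improper, of the join of the other factors. The join of the chosen faces can be given any dimension from $j-1$ to $d-j$, in particular $k$. For a fixed pattern of vertices and edges this gives $n^j$ distinct $k$-faces.
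\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Consider the cone in $\mathbb R^{d+2}$ generated by the vector $(0,\ldots,0,1)$ and the vectors $(1,x,|x|^2)$, where $x$ runs over the given points. It is the cone over a $(d+1)$-polytope with $n+1$ vertices and slack ratio $M^{O(1)}$. The faces of this polytope which avoid the first vector correspond to the faces of the Voronoi tessellation. Its facets correspond to Voronoi vertices and to facets of the convex hull of the points. Each facet of the convex hull gives at least one unbounded Voronoi edge, and distinct facets give distinct edges. So the polytope has at most $m$ facets, and Theorem \ref{t1} applies.
\end{proof}

\section*{Appendix. Nonnegative matrices and polyhedral cones}

\begin{proof}[Proof of Lemma \ref{l:matrix}]
For a nonnegative vector $\beta$ and a row $g$ with $(M\beta)_g>0$, define the probability vector
$$\pi_g(\beta)=\bigl(\beta_iM_{gi}/(M\beta)_g\bigr)_{i\in[k]}.$$
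Put $\delta=1/(20k^2)$.

We first construct a list $\mathcal B$ such that every nonzero $\beta\geq 0$ has a \emph{rounding} $\beta'\in\mathcal B$ with the same support and with
\begin{equation}\label{e:round}
\|\pi_g(\beta)-\pi_g(\beta')\|_1\leq\delta/2
\end{equation}
for all these rows. Let $\eta>0$ be a small constant. Sort the positive coordinates of $\beta$, and reduce to $2^L/\eta$ every ratio of consecutive coordinates which exceeds this value. Scale so that the least positive coordinate is $1$, and round to integer powers of $1+\eta$. There are $O(L^k)$ possible results.

In a row $g$, let $i_0$ be the last index in the sorted order with $M_{gi_0}>0$. An earlier index separated from $i_0$ by a reduced ratio has probability $O(\eta)$ in both $\pi_g(\beta)$ and $\pi_g(\beta')$. The ratios of the other nonzero probabilities change by a factor of at most $1+\eta$. This gives (\ref{e:round}) if $\eta$ is small enough.

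Let $\Sigma$ be the simplex of vectors $\beta\geq 0$ with sum $1$. Let $\Sigma_i$ be the set of $\beta\in\Sigma$ for which there is $u\in[-1,1]^k$ with $u_i=1$ and
\begin{equation}\label{e:null}
\Bigl|\sum_lu_l\beta_lM_{gl}\Bigr|\leq\delta\sum_l\beta_lM_{gl}\qquad\text{for all rows }g.
\end{equation}
The set $\Sigma_i$ is closed. It contains the facet $\beta_i=0$, since there we can take the $i$-th unit vector for $u$.

\smallskip
\emph{Case 1: the sets $\Sigma_i$ cover $\Sigma$.} By a standard form of Sperner's lemma, closed sets which cover a simplex and contain its respective facets have a common point $\beta$. Let $u^1,\ldots,u^k$ be the corresponding vectors. Form their linear combination $u$ with independent coefficients uniform in $[-1,1]$. Since $u^i_i=1$, the coordinate $u_i$ has density at most $1/2$. So for some choice of the coefficients all $|u_i|$ are at least $1/(2k)$. Then
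$$\Bigl|\sum_iu_i\beta_iM_{gi}\Bigr|\leq k\delta\sum_i\beta_iM_{gi}\leq\frac1{10}\sum_i|u_i|\beta_iM_{gi}.$$

Let $\beta'$ be the rounding of the vector $(|u_i|\beta_i)_i$, and divide its support into $I_+$ and $I_-$ according to the signs of the $u_i$. By (\ref{e:round}), the masses which $\pi_g(\beta')$ gives to $I_+$ and $I_-$ differ by at most $1/3$. So they are within a factor $2$ of each other. The columns of $M$ are nonzero, so there is at least one such row, and both sets are nonempty. In the other rows both sums vanish. This is condition 1.

\smallskip
\emph{Case 2: some $\beta\in\Sigma$ lies in no $\Sigma_i$.} Then $\beta$ has positive coordinates, and (\ref{e:null}) fails for every $u$ with $\|u\|_\infty=1$. For the rounding $\beta'$ of $\beta$ we obtain
$$\max_g|\langle\pi_g(\beta'),u\rangle|\geq\frac\delta2\|u\|_\infty\qquad\text{for all }u\in\mathbb R^k.$$
Choose $k$ rows for which the matrix $\Pi$ formed by the vectors $\pi_g(\beta')$ has the largest absolute determinant. By Cramer's rule every $\pi_g(\beta')$ is a combination of the rows of $\Pi$ with coefficients in $[-1,1]$. Hence
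$$\|\Pi u\|_\infty\geq\frac{\delta}{2k}\|u\|_\infty.$$

Let $M'$ consist of the same rows of $M$; it is invertible. The numbers $(M'\beta')_g$ lie in $[1,2^{O(L)}]$. Round them to integer powers $c_g$ of $1+\delta/(4k)$, and let $\mathcal C$ be the list of the $O(L^k)$ possible vectors $c$. Write the solution of $M'z=c$ as $z_i=\beta_i'u_i$. With $\mathbf 1=(1,\ldots,1)$ we have
$$\Pi\mathbf 1=\mathbf 1,\qquad\|\Pi u-\mathbf 1\|_\infty\leq\frac{\delta}{4k}.$$
Therefore $\|u-\mathbf 1\|_\infty\leq 1/2$, and $z$ is positive. This is condition 2.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cone}]
Consider a ball of radius $2$ with centre $y_0$. In the norm $\|\cdot\|_{y_0}$ its points have length at most $\exp 2$, and any two points of $\mathcal N$ in it differ by at least $\delta\exp(-2)$. Comparing volumes gives the second statement.

For the first statement, perturb the functionals of $R$ slightly and generically. We may then assume that their values on $\mathcal N$ lie in $[\frac12,2D]$, and that the distances in $\mathcal N$ are at least $\delta/2$. The cone on which all these functionals are nonnegative is now the cone over a simple $(s-1)$-polytope with at most $|R|$ facets. By the Upper Bound Theorem this polytope has $O(|R|^{\lfloor(s-1)/2\rfloor})$ vertices. Its barycentric subdivision has $(s-1)!$ simplices for each vertex. So it is enough to show that a simplicial cone of the subdivision contains $O((\ln D)^s)$ points of $\mathcal N$.

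Fix $o\in\mathcal N$, and scale the generators $e_1,\ldots,e_s$ of the simplicial cone so that $\|e_l\|_o=1$. Let $y=\sum_lt_le_l$ be a point of $\mathcal N$ in this cone. Then
$$0\leq t_l\leq 4D,\qquad g(y)\geq\frac{g(o)}{4D}\quad\text{for all }g\in R.$$
Let $\eta>0$ be a small constant. Replace $t_l$ by $0$ if $t_l<\eta/(4D)$, and round it down to an integer power of $1+\eta$ otherwise. The resulting point $y'$ satisfies
$$\bigl(1-(s+1)\eta\bigr)g(y)\leq g(y')\leq g(y)\qquad\text{for all }g\in R.$$
If $\eta$ is small enough in terms of $s$ and $\delta$, distinct points of $\mathcal N$ give distinct points $y'$. There are $O((\ln D)^s)$ possibilities for $y'$, which completes the proof.
\end{proof}

\end{document}
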